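\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,esint,dsfont}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Es}{\mathbf{E}}
\newcommand{\QQ}{\mathrm{Q}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathds{1}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ahom}{a_{\mathrm{hom}}}
\newcommand{\step}[1]{\medskip\noindent{\sc #1}}

\begin{document}
\title[Artificial boundary conditions without mixing]{Artificial boundary conditions for random elliptic systems without mixing assumptions}
\author{Claude}
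\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how accurately the electric field of a charge localized on scale $\ell$ in an infinite heterogeneous medium can be computed from $O(L^d)$ unit cells of the medium. When the cells fill a box of size $L$, the known artificial boundary conditions nearly reach the error $(\ell/L)^dL^{-d/2}$ for weakly correlated media, and lose a power of $L$ under long-range correlations. We show that if a fixed share of the cells is placed outside the box, adaptively and at random, the error is $O((\ell/L)^dL^{-d/2})$ for every stationary uniformly elliptic medium in every dimension $d\ge2$. No mixing, ergodicity, smoothness or knowledge of the law is needed, and no logarithm is lost. A matching lower bound holds against all adaptive algorithms, at any contrast and for arbitrarily strong correlations. Hence the minimax error with $N$ cells is of exact order $N^{-3/2}$. The method also gives the homogenized coefficient with error $O(N^{-1/2})$ under any algebraic rate of homogenization, however slow.
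\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}
\subsection{Conducting media and probes}
Fix $d\ge2$ and $\lambda\in(0,1)$. A \emph{medium} is a measurable field $a$ of symmetric matrices on $\R^d$ such that
\begin{equation}\label{ell}
\lambda\,\mathrm{Id}\le a\le \mathrm{Id}.
\end{equation}
If $h\in\LL^2$ is supported in $\QQ_\ell:=(-\ell,\ell)^d$, the neutral charge $\nabla\cdot h$ creates the field $\nabla u\in\LL^2(\R^d)$ determined by
\begin{equation}\label{eq}
-\nabla\cdot a\nabla u=\nabla\cdot h\quad\text{in }\R^d .
\end{equation}
We write $\nabla u=-Gh$. The operator $G$ is symmetric on $\LL^2(\R^d)$ and has norm at most $1/\lambda$. Our notation is scalar, but the proofs apply unchanged to symmetric systems satisfying \eqref{ell}. A random medium is called \emph{stationary} if its law is invariant under shifts by $\Z^d$.

The field depends on all of $a$, but only a finite part of $a$ can be inspected. A \emph{probe} returns the restriction of $a$ to one cell $\square_z:=z+[0,1)^d$, $z\in\Z^d$. An \emph{algorithm} draws a random seed independent of $a$ and makes almost surely finitely many probes. Each choice of a cell, the decision to stop and the output are measurable functions of the seed and of the earlier answers. The \emph{cost} of the algorithm is the supremum over all media of the expected number of probes. As in \cite{LO,LOW,CW}, operations on known data, such as solving an equation in a region already probed, are exact and are not counted. We write $\Es$ for the expectation over the seed and $\E$ for the expectation over the medium, when the latter is random.

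\subsection{Optimal artificial boundary conditions}
The usual approach is to probe the box $\QQ_{2L}$ and solve
\begin{equation}\label{abc}
-\nabla\cdot a\nabla u^{(L)}=\nabla\cdot h\quad\text{in }\QQ_L,\qquad u^{(L)}=u^{(L)}_{\rm bc}\quad\text{on }\partial\QQ_L .
\end{equation}
Zero boundary data give an error of order $(\ell/L)^d$ near the origin. Lu and Otto \cite{LO} proved that, for a class of Poisson media, no boundary condition computed from the box can gain more than the central limit factor $L^{-d/2}$. For a finite range of dependence this gain is attained, up to $L^\varepsilon$, in \cite{LO} for $d=2$ and by Lu, Otto and Wang \cite{LOW} for $d=3$. Both works build on the effective multipoles of Bella, Giunti and Otto \cite{BGO}.

Our starting point is the work of Clozeau and Wang \cite{CW}. They treat Gaussian media whose covariance decays like $|x|^{-\beta}$, and obtain for $d\in\{2,3\}$ the error
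\begin{equation}\label{cw}
\Big(\frac\ell L\Big)^dL^{-\frac{\min\{\beta,d\}}2(1-\varepsilon)} .
\end{equation}
The gain disappears as $\beta\downarrow0$. They prove a lower bound for a linearized small-contrast model with large $\beta$, and leave open the optimality at high contrast and for $\beta\lesssim d$.

We determine the best accuracy that can be reached with the same number of cells. It turns out that \textbf{correlations do not affect it}.

\begin{corollary}\label{cor}
There is $C=C(d,\lambda)$ and, for each integer $L\ge1$, an algorithm of cost at most $CL^d$ which produces boundary data in \eqref{abc} with the following property. For every stationary medium, all $1\le\ell,R\le L$ and all $h$ supported in $\QQ_\ell$ with $\fint_{\QQ_\ell}|h|^2\le1$,
\begin{equation}\label{rate}
\E\Es\Big[\Big(\fint_{\QQ_R}|\nabla u-\nabla u^{(L)}|^2\Big)^{\frac12}\Big]\le C\Big(\frac\ell L\Big)^dL^{-\frac d2}.
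\end{equation}
This is optimal. In particular, for $h=e_1\one_{\QQ_1}$ and $N\ge1$,
\[
\frac1CN^{-\frac32}\le\inf_{\substack{\text{algorithms}\\ \text{of cost}\le N}}\ \sup_{\substack{\text{stationary}\\ \text{laws}}}\E\Es\big[\|\nabla u-\text{\rm output}\|_{\LL^2(\QQ_1)}\big]\le CN^{-\frac32}.
\]
\end{corollary}

With $N\sim L^d$ and $\beta<d$, the bound \eqref{cw} reads $N^{-1-\beta/(2d)}$ up to $N^\varepsilon$. Corollary \ref{cor} replaces this by $N^{-3/2}$. It also covers media that do not mix at all, and it has no $\varepsilon$-loss.

Two limitations should be kept in mind. First, some of our probes lie outside $\QQ_{2L}$. This cannot be avoided (Remark \ref{box}), and we do not determine the best rate for algorithms confined to the box when $\beta<d$. Second, we count probes and not arithmetic operations.

\subsubsection{Multipoles without correctors}
Under stationarity alone, correctors come with no quantitative estimates. We use instead the $a$-harmonic functions in $\QQ_{2L}$ whose energy is most concentrated in $\QQ_L$, that is, the optimal local basis of Babu\v ska and Lipton \cite{BL}. In this basis the whole exterior acts through one matrix $(M_{kl})$, whose entries are matrix elements of $G$. The task is to estimate such numbers to accuracy $N^{-1/2}$ with $O(N)$ probes.

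\subsubsection{Sampling the exterior}
The gain $N^{-1/2}$ comes from the randomness of the algorithm, not from that of the medium. The difficulty is that $G$ depends nonlinearly on $a$ and couples all scales, so that sampling isolated cells or subdomains produces a bias. Random walks are unbiased for scalar equations, and underlie sublinear solvers such as \cite{AKP}, but a walk needs of order $L^2$ steps to reach distance $L$. For rough coefficients, a cost logarithmic in the resolution is obtained in \cite{BDP}, with quantum queries. Theorem \ref{sampling} below shows that, with classical probes, the overhead over the Monte Carlo rate depends only on the \emph{fraction} of the volume that is probed, and not on the number of scales.

\subsection{Assumptions and formulation of the main results}
The upper bound is a statement about each individual medium. For $0<\ell\le L$ define the Lipschitz constant
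\[
\Lambda(\ell,L):=\sup\Big\{\Big(\fint_{\QQ_\ell}|\nabla v|^2\Big)^{\frac12}:\ \nabla\cdot a\nabla v=0\text{ in }\QQ_L,\ \fint_{\QQ_L}|\nabla v|^2\le1\Big\},
\]
which can be computed from $a|_{\QQ_L}$. Unless otherwise indicated, $c$, $C$ and $\lesssim$ involve constants that depend only on $d$ and $\lambda$.

\begin{theorem}[Universal boundary conditions]\label{main}
For every integer $L\ge1$ there is an algorithm of cost at most $CL^d$, depending only on $d,\lambda,L$, which returns a linear map $h\mapsto u^{(L)}$ from $\LL^2(\QQ_L)$ to solutions of the equation in \eqref{abc}. For every medium there is a function $\mathcal X$ of the seed with $\Es[\mathcal X^2]\le C$ such that, for all $0<\ell,R\le L$ and all $h$ supported in $\QQ_\ell$,
\begin{equation}\label{mainest}
\Big(\fint_{\QQ_R}|\nabla u-\nabla u^{(L)}|^2\Big)^{\frac12}\le\mathcal X\,\Lambda(\ell,L)\Lambda(R,L)\Big(\frac\ell L\Big)^dL^{-\frac d2}\Big(\fint_{\QQ_\ell}|h|^2\Big)^{\frac12}.
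\end{equation}
If the medium is stationary, then $\E[\Lambda(\ell,L)^2]\le C$ for $1\le\ell\le L$.
\end{theorem}

For ergodic media, $\Lambda(\ell,L)\le C$ as soon as $\ell$ exceeds the minimal radius of \cite{GNO}, so that \eqref{mainest} has the same form as the estimates in \cite{LO,LOW,CW}.

A lower bound requires that the unprobed cells are not determined by the probed ones.

\begin{assumption}[Local randomness]\label{noise}
There are a jointly stationary pair of media $(a^0,a^1)$, with $a^1-a^0$ almost surely positive definite almost everywhere, and independent fair bits $(\xi_z)_{z\in\Z^d}$, independent of this pair, such that $a=a^{\xi_z}$ on $\square_z$.
\end{assumption}

The pair $(a^0,a^1)$ may have arbitrary correlations and contrast, and $a^1-a^0$ may be arbitrarily small.

\begin{theorem}[Optimality]\label{lower}
Under Assumption \ref{noise} there is $c_0>0$, depending on the law, such that the following holds. Let $1\le\ell\le L$ be integers, let $e$ be a unit vector and $h=e\one_{\QQ_\ell}$. The output $Z$ of any algorithm of cost at most $L^d$, even one that knows the law, satisfies
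\[
\Big|Z-\fint_{\QQ_\ell}e\cdot\nabla u\Big|\ge c_0\Big(\frac\ell L\Big)^dL^{-\frac d2}\qquad\text{with probability at least }\frac\lambda{32}.
\]
\end{theorem}

Corollary \ref{cor} follows from Theorems \ref{main} and \ref{lower} and the Cauchy--Schwarz inequality.

\begin{remark}[Gaussian media]
Let $a=A(g)$, where $A$ is strictly increasing in the sense of matrices and $g$ is a centred stationary Gaussian field whose spectral measure dominates a multiple of $(1+|k|^2)^{-m}\dd k$ for some integer $m$. Then Assumption \ref{noise} holds. Indeed, take $\varphi\in C^\infty(\R^d)$ positive on $(0,1)^d$ and zero elsewhere, and put $\varphi_z:=\varphi(\cdot-z)$. These functions are orthogonal in $H^m$, so $\sum_z(\int f\varphi_z)^2\lesssim_m\|f\|^2_{H^{-m}}$. For small $\theta>0$, the field $g$ therefore has the law of $g_0+\theta\sum_zN_z\varphi_z$, where $g_0$ is a stationary Gaussian field and the $N_z$ are independent standard normal variables, independent of $g_0$. Take $a^0,a^1=A(g_0\mp\theta\sum_z|N_z|\varphi_z)$ and let $\xi_z$ record the sign of $N_z$.

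This covers the logistic map $A$ and the covariances $(1+|x|)^{-\beta}$ of the type simulated in \cite{CW}. For them \eqref{rate} is the exact rate for every $\beta>0$ and every contrast.
\end{remark}

\begin{remark}[The box is not enough]\label{box}
Compare $a\equiv\lambda\,\mathrm{Id}$ with a uniformly random integer translate of the $16L$-periodic medium equal to $\lambda\,\mathrm{Id}$ on $\QQ_{4L}$ and to $\mathrm{Id}$ on $\QQ_{8L}\setminus\QQ_{4L}$. Both are stationary, and with probability at least $c$ they agree on $\QQ_{2L}$. For $h=e\one_{\QQ_\ell}$ and $\ell\ll L$, inequality \eqref{sens} below and the explicit dipole field in the constant medium show that the two values of $\fint_{\QQ_\ell}e\cdot\nabla u$ differ by at least $c(\ell/L)^d$. Thus, over all stationary laws, algorithms confined to the box gain nothing over zero boundary data.
\end{remark}

\subsection{Extension to the homogenized coefficient}
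For independent conductances, Mourrat \cite{Mo} computes $\ahom$ to accuracy $N^{-1/2}$ in $O(N\log N)$ operations, and shows that $o(N)$ cannot suffice. When $\beta<d$, averages over a box of volume $N$ fluctuate in general at the larger order $N^{-\beta/(2d)}$. In terms of probes, this loss can also be removed. Let $\phi_e$ be the corrector in the direction $e$ and $g_r$ the normalized Gaussian kernel of width $r$.

\begin{theorem}[Homogenized coefficient]\label{hom}
Let $a$ be stationary and ergodic under shifts by $\R^d$. Assume that for some $\alpha\in(0,1]$, $K<\infty$, all unit vectors $e$ and all $r\ge1$,
\begin{equation}\label{alg}
\E\big[\big|g_r\star\big(\nabla\phi_e,\ a(e+\nabla\phi_e)-\ahom e\big)\big|^2\big]\le Kr^{-\alpha}.
\end{equation}
There are algorithms with outputs $\hat a_{N,\rho}$, depending only on $d,\lambda,\alpha$, an integer $N\ge1$ and a length $\rho$, whose cost is at most $C(d,\lambda,\alpha)N$ and for which
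\[
\limsup_{\rho\uparrow\infty}\ \E\Es\big[|\hat a_{N,\rho}-\ahom|^2\big]\le C(d,\lambda,\alpha,K)\,N^{-1}.
\]
\end{theorem}

Here $\rho$ is the size of the region, in a single realization, over which the samples are scattered. The Gaussian media of \cite{CW} satisfy \eqref{alg} whenever $\alpha<\beta$, by \cite[Theorem 1 and Corollary 1]{Cl}.

\section{Structure of the proof}
\subsection{Strategy of the proof}
Section \ref{s:multi} reduces Theorem \ref{main} to the estimation of matrix elements of $G$. Section \ref{s:frd} splits such an element exactly into contributions from the dyadic scales $r$. Section \ref{s:price} shows that the contribution of scale $r$ can be sampled without bias at an overhead $r^{\varepsilon}$. On its own, this would lose a factor $L^\varepsilon$.

The loss is removed in Section \ref{s:mc}. The splitting contains a free trial field, and the contribution of scale $r$ is a product of two residuals \emph{averaged on scale $r$}. By probing a fixed fraction of the volume we build one trial field whose averaged residuals are $O(r^{-\gamma})$ on all scales at once. This gain beats the overhead, and the sum over scales converges.

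Several ideas are borrowed. The polarization formulation and its stationary property go back to Hashin and Shtrikman \cite{HS}, and its Neumann series is the iteration of Moulinec and Suquet \cite{MS}. We sample this series along paths, following von Neumann and Ulam \cite{FL}. Applying Monte Carlo only to a residual is the separation of the main part of Heinrich and Math\'e \cite{HM}. Evaluating small terms with small probability is the debiasing principle of \cite{RG}. The splitting into products of small quantities is modelled on Mourrat's multiscale formula \cite{Mo}. There the smallness comes from mixing, whereas here it is produced by the trial field.

\subsection{Multipole expansion for rough coefficients}\label{s:multi}
From now on $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $\LL^2(\R^d)$. Part (i) of the next lemma is due to \cite{BL}; we recall the short argument.

\begin{lemma}[Multipole expansion]\label{multi}
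For $L>0$ there are $a$-harmonic functions $v_1,v_2,\dots$ in $\QQ_{2L}$, determined by $a|_{\QQ_{2L}}$, with $\int_{\QQ_{2L}}\nabla v_k\cdot a\nabla v_l=\delta_{kl}$ and the following properties. Put $h_k:=\one_{\QQ_{2L}}a\nabla v_k$, so that $\|h_k\|\le1$.
\begin{itemize}
\item[(i)] $\sigma_k:=\|\nabla v_k\|_{\LL^2(\QQ_L)}\lesssim\exp(-ck^{1/(d+1)})$.
\item[(ii)] Every $a$-harmonic $v\in H^1(\QQ_{2L})$ satisfies $\nabla v=\sum_k\la h_k,\nabla v\ra\nabla v_k$ in $\QQ_L$.
\item[(iii)] Let $h$ be supported in $\QQ_L$ and let $u_D\in H^1_0(\QQ_{2L})$ solve \eqref{eq} in $\QQ_{2L}$. Then
\begin{equation}\label{exp}
\nabla u=\nabla u_D-\sum_{k,l}M_{kl}\Big(\int h\cdot\nabla v_l\Big)\nabla v_k\quad\text{in }\QQ_L,\qquad M_{kl}:=\la h_k,Gh_l\ra .
\end{equation}
\end{itemize}
\end{lemma}

\subsection{Finite-range decomposition}\label{s:frd}
Let $\Gamma$ be the orthogonal projection onto gradient fields, with symbol $\xi\otimes\xi/|\xi|^2$. Put $b:=\mathrm{Id}-a$ and $\kappa:=1-\lambda$, so that $0\le b\le\kappa$. Equation \eqref{eq} reads $Gh=\Gamma(h+bGh)$, whence
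\begin{equation}\label{GT}
G=\Gamma+\Gamma T\Gamma,\qquad T:=\sum_{m\ge0}b(\Gamma b)^m .
\end{equation}

For $j\in\Z$ let $r_j:=2^j$ and let $\chi_j$ be the uniform probability density on the ball of radius $r_j$. The infinite convolution $\psi_j:=\chi_{j-1}\star\chi_{j-2}\star\cdots$ is a radial probability density supported in the ball of radius $r_j$, and
\begin{equation}\label{moll}
\|\psi_j\|+\|\chi_j\|\lesssim r_j^{-d/2},\qquad|\hat\psi_j(\xi)|+|\hat\chi_j(\xi)|\lesssim(r_j|\xi|)^{-1}.
\end{equation}
Let $S_j$ and $X_j$ be the convolutions with $\psi_j$ and $\chi_j$, so that $S_{j+1}=X_jS_j$. For $0\le j<k$ define
\[
\Gamma_j:=\Gamma-S_j\Gamma S_j,\qquad T_j:=\sum_{m\ge0}b(\Gamma_jb)^m,\qquad D_{jk}:=\Gamma\,(1-X_j^2\cdots X_{k-1}^2).
\]
We also put $T_\infty:=T$, $D_{j\infty}:=\Gamma$ and $D_j:=D_{j,j+1}$. Among these operators only $T_j$ and $T$ depend on the medium. An operator has \emph{range} $r$ if it enlarges supports by at most $r$.

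\begin{lemma}[Passing between scales]\label{frd}
Let $0\le j<k\le\infty$ and $D:=D_{jk}$.
\begin{itemize}
\item[(i)] We have $0\le\Gamma_j,D\le1$. The operators $\Gamma_j$ and $D_j$ have range $2r_j$. The operator $T_j$ is symmetric, $\|T_j\|\le1/\lambda$, and
\begin{equation}\label{res}
T_k=T_j+T_jS_jDS_jT_k .
\end{equation}
\item[(ii)] $\|\Gamma S_jT_jS_j\Gamma\|\le\kappa$.
\item[(iii)] For $f,f',q,q'\in\LL^2$ put $E:=f+S_jDq$, $E':=f'+S_jDq'$, $y:=S_jT_kf-q$ and $y':=S_jT_jE'-q'$. Then
\begin{equation}\label{id}
\la f',T_kf\ra=\la E',T_jE\ra-\la q',Dq\ra+\la y',Dy\ra,\qquad\|y'\|\lesssim\|S_jT_kf'-q'\| .
\end{equation}
\end{itemize}
\end{lemma}

\subsection{Sampling the short-range operators}\label{s:price}
Let $\Phi$ be a function of the medium with values in a separable Hilbert space. An \emph{estimator} of $\Phi$ is an algorithm whose output has mean $\Phi(a)$ for every $a$. The \emph{price} $\pr(\Phi)$ is the infimum of all $P$ such that, for every real $n>0$, there is an estimator with cost at most $n$ and variance at most $P^2/n$ for every $a$. A quantity that does not depend on $a$ has price zero. Applying a known linear map multiplies the price by at most its norm.

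\begin{lemma}[Calculus of prices]\label{calc}\leavevmode
\begin{itemize}
\item[(i)] If $\Phi$ has an estimator with cost at most $n_0$ and second moment $V(a)$, then for each $n>0$ it has one with cost at most $n$ and variance at most $2n_0V(a)/n$.
\item[(ii)] $\pr(\sum_i\Phi_i)\le\sum_i\pr(\Phi_i)$ if the series converges for every $a$.
\item[(iii)] $\pr(\int\Phi_x\,\mu(\dd x))\le\sup_x\pr(\Phi_x)$ if $\mu$ is a probability measure and $\sup_{x,a}|\Phi_x(a)|<\infty$.
\end{itemize}
\end{lemma}

Families of estimators are understood to be jointly measurable in their parameters.\footnote{Our families are linear or bilinear in arguments from $\LL^2$, so this costs at most a constant factor. Write each argument, in a Borel way, as a series of elements of a countable dense set whose norms add up to at most twice its norm, and use Lemma \ref{calc}(ii).} Every call to an estimator uses fresh randomness.

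Let $\mathcal Q_j$ be the partition of $\R^d$ into the cubes $r_j\square_z$. For $Q,Q'\in\mathcal Q_j$ let $t(Q,Q'):=\mathrm{dist}(Q,Q')/r_j$, let $mQ$ denote the concentric dilate of $Q$, and put
\[
[v]_Q:=\sum_{Q'\in\mathcal Q_j}(1+t(Q,Q'))^{-d-1}\|v\|_{\LL^2(Q')},\qquad\text{so that}\quad\sum_{Q\in\mathcal Q_j}[v]_Q^2\lesssim\|v\|^2 .
\]

\begin{proposition}[Subpolynomial price]\label{price}
Let $\varepsilon>0$ and $j\ge0$. For all $f,f'\in\LL^2$,
\begin{equation}\label{p1}
\pr\la f',T_jf\ra\lesssim_\varepsilon r_j^\varepsilon\|f\|\|f'\| .
\end{equation}
Let moreover $k\in\{j,j+1\}$, $Q\in\mathcal Q_j$ and $[v]_Q<\infty$. Let $\Phi$ be either $\one_QS_jT_kv$, or $\la\varphi,T_kv\ra$ with $\varphi$ supported in $3Q$ and $\|\varphi\|\le1$. Then
\begin{equation}\label{p2}
\|\Phi\|\lesssim[v]_Q\qquad\text{and}\qquad\pr(\Phi)\lesssim_\varepsilon r_j^\varepsilon[v]_Q .
\end{equation}
\end{proposition}

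\subsection{Sampling at the Monte Carlo rate}\label{s:mc}
The trial field is assembled from the following rough approximations.

\begin{lemma}[Pilot approximation]\label{pilot}
There is $C_0=C_0(d,\lambda)\ge1$ such that the following holds. Let $L\ge1$, $j\ge0$, $\eta\in(0,1]$, and let $f$ be supported in $\QQ_L$ with $\|f\|=1$. An algorithm of cost $\lesssim\eta^{-C_0}r_j^{1/4}(L/r_j)^d$ returns $q\in\LL^2$ with $\Es\|q-S_jTf\|^2\lesssim\eta^2$.
\end{lemma}

\begin{theorem}[Sampling a fraction of the medium]\label{sampling}
Let $\varepsilon>0$, $L\ge1$, $n>0$, and let $h,h'\in\LL^2$ be supported in $\QQ_L$. Then $\la h',Gh\ra$ has an estimator with cost at most $n$ whose variance, for every medium, is
\begin{equation}\label{var}
\lesssim_\varepsilon\frac1n\Big(1+\frac{L^d}n\Big)^\varepsilon\|h\|^2\|h'\|^2 .
\end{equation}
\end{theorem}

\section{Proofs}
\subsection{Proof of Theorem \ref{main}: Universal boundary conditions}\leavevmode

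\step{Step 1. The algorithm.} Probe all cells of $\QQ_{2L}$, which determines $u_D$ and the $v_k$ of Lemma \ref{multi}. For each $(k,l)$ let $\hat M_{kl}$ be the estimator of $M_{kl}$ from Theorem \ref{sampling}, with $\varepsilon=1$ and $n=L^d(kl)^{-2}$. The total cost is $\lesssim L^d$, and
\[
\Es|\hat M_{kl}-M_{kl}|^2\lesssim L^{-d}(kl)^4 .
\]
By Minkowski's inequality and Lemma \ref{multi}(i), the variable
\[
\mathcal X:=CL^{\frac d2}\sum_{k,l}\sigma_k\sigma_l|\hat M_{kl}-M_{kl}|
\]
satisfies $\Es[\mathcal X^2]^{1/2}\lesssim(\sum_kk^2\sigma_k)^2\lesssim1$. Define $\nabla u^{(L)}$ by \eqref{exp} with $\hat M$ in place of $M$. The series converges almost surely in $\LL^2(\QQ_L)$ and its terms are $a$-harmonic. Hence $u^{(L)}$ solves \eqref{abc}, with its own trace as boundary data.

\step{Step 2. The error.} By the definition of $\Lambda$,
\[
\Big(\fint_{\QQ_R}|\nabla v_k|^2\Big)^{\frac12}\lesssim\Lambda(R,L)L^{-\frac d2}\sigma_k,\qquad\Big|\int h\cdot\nabla v_l\Big|\lesssim\ell^d\Lambda(\ell,L)L^{-\frac d2}\sigma_l\Big(\fint_{\QQ_\ell}|h|^2\Big)^{\frac12}.
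\]
Subtracting the two expansions gives \eqref{mainest}.

\step{Step 3. The annealed Lipschitz bound.} This is an estimate of Delmotte--Deuschel type \cite{DD}, and we argue by averaging over positions, as in \cite{CGO}. For $\ell\ge L/8$ we use $\Lambda(\ell,L)^2\le(L/\ell)^d$. Otherwise apply Lemma \ref{multi} with $L/4$ in place of $L$ and put $W:=\sum_k|\nabla v_k|^2$, so that $\int_{\QQ_{L/4}}W\lesssim1$. By (ii) and Bessel's inequality, every $a$-harmonic $v$ in $\QQ_{L/2}$ satisfies $|\nabla v|^2\le W\int_{\QQ_{L/2}}|\nabla v|^2$ in $\QQ_{L/4}$.

For $y\in\Z^d\cap\QQ_{L/8}$ we have $y+\QQ_\ell\subset\QQ_{L/4}$ and $\QQ_{L/2}\subset y+\QQ_L$. The constant $\Lambda_y$ of the medium $a(\cdot+y)$ therefore obeys
\[
\Lambda_y(\ell,L)^2\le(L/\ell)^d\int_{y+\QQ_\ell}W .
\]
Since $\ell\ge1$, each point lies in $\lesssim\ell^d$ of the cubes $y+\QQ_\ell$, so $\sum_y\Lambda_y(\ell,L)^2\lesssim L^d$. There are $\gtrsim L^d$ values of $y$, and by stationarity all terms have the same expectation.\qed

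\subsection{Proof of Theorem \ref{lower}: Optimality against adaptive algorithms}
We show that, with positive probability, order $L^d$ unprobed cells each have a definite influence on $F:=\la h,Gh\ra=-\int h\cdot\nabla u$. We then conclude by anti-concentration.

\step{Step 1. Sensitivity.} We have $F(a)=\max_w(-2\int h\cdot\nabla w-\int\nabla w\cdot a\nabla w)$. Let $a\le a'$ be two media with solutions $u,u'$. The choice $w=u'$ gives $F(a)-F(a')\ge\int\nabla u'\cdot(a'-a)\nabla u'$. Combined with the energy estimate $\|\nabla u-\nabla u'\|\le\lambda^{-1}\|(a'-a)\nabla u'\|$, this yields
\begin{equation}\label{sens}
F(a)-F(a')\gtrsim\int\nabla u\cdot(a'-a)\nabla u+\int\nabla u'\cdot(a'-a)\nabla u' .
\end{equation}
So $F$ is nonincreasing in each bit, and flipping $\xi_z$ changes it by at least $c\int_{\square_z}\nabla u\cdot(a^1-a^0)\nabla u$.

\step{Step 2. The far field is spread out.} Let $\rho:=KL$ for a large integer $K$. Put $\mathcal R:=\QQ_{2\rho}\setminus\QQ_\rho$ and $\theta:=(\ell/\rho)^d$. If $g$ is supported in $\mathcal R$, then $Gg$ is the gradient of an $a$-harmonic function in $\QQ_\rho$, so that $|\la g,\nabla u\ra|=|\la Gg,h\ra|\lesssim\ell^d\rho^{-d/2}\Lambda(\ell,\rho)\|g\|$. Hence
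\begin{equation}\label{up}
\Big(\fint_{\mathcal R}|\nabla u|^2\Big)^{\frac12}\lesssim\Lambda(\ell,\rho)\,\theta .
\end{equation}

For a bound from below we use the harmonic coordinate $v=e\cdot x+\phi_e$, whose classical construction \cite{PV} needs only stationarity. It is $a$-harmonic in $\R^d$, its gradient is stationary, $\E\int_{\square_0}\nabla v=e$ and $\E\int_{\square_0}|\nabla v|^2\le1/\lambda$. Thus $Y:=\fint_{\QQ_\ell}e\cdot\nabla v$ has mean $1$ and second moment at most $1/\lambda$. By the Cauchy--Schwarz inequality, $Y\ge\frac12$ with probability at least $\lambda/4$.

Normalize $u$ and $v$ to have mean zero on $\mathcal R$. Let $\zeta$ be a cut-off equal to $1$ on $\QQ_\rho$, supported in $\QQ_{2\rho}$, with $|\nabla\zeta|\lesssim1/\rho$. Testing the equation for $u$ with $\zeta v$ and the equation for $v$ with $\zeta u$ gives
\[
\int h\cdot\nabla v=\int_{\mathcal R}\nabla\zeta\cdot a(u\nabla v-v\nabla u).
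\]
Let $s:=2d/(d+1)<2$. We apply H\"older's inequality and the Sobolev--Poincar\'e inequalities on $\mathcal R$ for $W^{1,s}\subset\LL^2$ and $H^1\subset\LL^{s/(s-1)}$. This gives
\begin{equation}\label{down}
\theta|Y|\lesssim\Big(\fint_{\mathcal R}|\nabla u|^s\Big)^{\frac1s}\Big(\fint_{\mathcal R}|\nabla v|^2\Big)^{\frac12}.
\end{equation}
By Markov's inequality and the last assertion of Theorem \ref{main}, with probability at least $\lambda/8$ we have $Y\ge\frac12$, $\Lambda(\ell,\rho)\lesssim1$ and $\fint_{\mathcal R}|\nabla v|^2\lesssim1$. On this event \eqref{up}, \eqref{down} and H\"older's inequality provide $\nu=\nu(d,\lambda)>0$ such that
\begin{equation}\label{spread}
|\{x\in\mathcal R:|\nabla u(x)|\ge\nu\theta\}|\ge4\nu\rho^d .
\end{equation}

\step{Step 3. Many unprobed cells are influential.} By stationarity and Markov's inequality there is $\delta>0$, depending only on the law, such that $a^1-a^0\ge\delta\,\mathrm{Id}$ on $\mathcal R$ outside a set of measure $\nu\rho^d$, except with probability $\lambda/32$. If $K$ is large, the algorithm makes at most $\nu\rho^d$ probes, except with probability $\lambda/32$.

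Let $\mathcal E$ be the event that these two properties and \eqref{spread} hold. It has probability at least $\lambda/16$. On $\mathcal E$, removing the exceptional set and the probed cells from the set in \eqref{spread} leaves a set of measure at least $2\nu\rho^d$. As $\QQ_{2\rho}$ contains $(4\rho)^d$ cells, this set meets at least $\nu\rho^d$ cells in measure at least $4^{-d}\nu$. By Step 1, on $\mathcal E$ there are at least $\nu\rho^d$ unprobed cells in $\QQ_{2\rho}$ whose flip changes $F$ by at least $\tau:=c\delta\theta^2$.

\step{Step 4. Anti-concentration.} We use Lubell's chain argument \cite{Lu}. Put $\hat F:=-|\QQ_\ell|Z$. Condition on $(a^0,a^1)$, the seed, the bits outside $\QQ_{2\rho}$ and the answers to all probes. Then $\hat F$ is fixed, and the $m\le(4\rho)^d$ unprobed bits in $\QQ_{2\rho}$ are independent and fair.

Given $t>0$, call an edge of $\{0,1\}^m$ \emph{marked} if $F$ changes along it by at least $\tau$ and $|F-\hat F|\le t$ at one of its endpoints. By monotonicity, a maximal chain contains at most $2+2t/\tau$ marked edges. An edge between the levels $i$ and $i+1$ lies on a uniformly random maximal chain with probability $1/(m\binom{m-1}i)\gtrsim2^{-m}m^{-1/2}$. So there are $\lesssim2^m\sqrt m\,(1+t/\tau)$ marked edges.

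Each configuration in $\mathcal E\cap\{|F-\hat F|\le t\}$ is an endpoint of at least $\nu\rho^d$ marked edges. This event therefore has probability $\lesssim\rho^{-d/2}(1+t/\tau)$, which is at most $\lambda/32$ if $t=c\tau\rho^{d/2}$ with $c$ small and $K$ is large. We conclude that $|F-\hat F|>c\delta\ell^{2d}\rho^{-3d/2}$ with probability at least $\lambda/32$. It remains to divide by $|\QQ_\ell|$.\qed

\subsection{Proof of Lemma \ref{multi}: Multipole expansion}
Let $\mathcal H$ be the space of gradients of $a$-harmonic functions in $H^1(\QQ_{2L})$, with the scalar product $\int_{\QQ_{2L}}\nabla v\cdot a\nabla w$. For integers $m,s\ge1$ let $Q^i:=\QQ_{(1+i/m)L}$, $0\le i\le m$, and cut each $Q^i$ into $s^d$ equal cubes. If $\nabla v\in\mathcal H$ and $v$ has the same mean on all subcubes of $Q^i$, the Caccioppoli and Poincar\'e inequalities give $\|\nabla v\|_{\LL^2(Q^{i-1})}\le C\frac ms\|\nabla v\|_{\LL^2(Q^i)}$. Take $s=\lceil2Cm\rceil$ and iterate. The restriction to $\QQ_L$ then has norm $\lesssim2^{-m}$ on a subspace of $\mathcal H$ of codimension $\lesssim m^{d+1}$.

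In particular the form $\int_{\QQ_L}\nabla v\cdot\nabla w$ is compact on $\mathcal H$. Let $\nabla v_k$ be its orthonormal eigenvectors with nonzero eigenvalues $\sigma_1^2\ge\sigma_2^2\ge\dots$. The min-max principle gives (i). Elements of $\mathcal H$ orthogonal to all $\nabla v_k$ vanish in $\QQ_L$, which gives (ii).

For (iii), apply (ii) to $u-u_D$. Since $\la h_k,\nabla u_D\ra=0$, its coefficients are $\la h_k,\nabla u\ra=-\la Gh_k,h\ra$. The field $h_k$ is divergence-free in $\QQ_{2L}$, so the restriction of $Gh_k$ belongs to $\mathcal H$. By (ii) again, $Gh_k=\sum_lM_{kl}\nabla v_l$ in $\QQ_L$.\qed

\subsection{Proof of Lemma \ref{frd}: Passing between scales}
(i) The bounds on $\Gamma_j$ and $D$ are read off from the symbols, and they give the bound on $T_j$. The field $\Gamma v$ is harmonic outside the support of $v$. The kernels of $S_j^2$ and $X_j^2$ are radial probability densities supported in the ball of radius $2r_j$, so the mean value property gives the ranges. Finally $\Gamma_k-\Gamma_j=S_jDS_j$, with $\Gamma_\infty:=\Gamma$, and \eqref{res} is the resolvent identity for $T_j=(1-b\Gamma_j)^{-1}b$ and $T_k=b(1-\Gamma_kb)^{-1}$.

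(ii) Let $g=\Gamma g$ and $\pi:=T_jS_jg$, so that $\pi=b(S_jg+\Gamma_j\pi)$. From $b^2\le\kappa b$ and $0\le\la\pi,\Gamma_j\pi\ra\le\|\pi\|^2-\|\Gamma S_j\pi\|^2$ we get
\[
\|\pi\|^2\le\kappa\la\pi,S_jg+\Gamma_j\pi\ra\le\kappa\|\Gamma S_j\pi\|\|g\|+\|\pi\|^2-\|\Gamma S_j\pi\|^2 .
\]
Hence $\|\Gamma S_j\pi\|\le\kappa\|g\|$.

(iii) By \eqref{res},
\begin{align*}
\la y',Dy\ra&=\la E',(T_k-T_j)f\ra-\la E',T_j(E-f)\ra-\la E'-f',T_kf\ra+\la q',Dq\ra\\
&=\la f',T_kf\ra-\la E',T_jE\ra+\la q',Dq\ra .
\end{align*}
By \eqref{res} again, $y'=(1-S_jT_jS_jD)(S_jT_kf'-q')$.\qed

\subsection{Proof of Lemma \ref{calc}: Calculus of prices}
(i) If $n\ge n_0$, average $\lfloor n/n_0\rfloor$ independent runs. If $n<n_0$, make one run with probability $n/n_0$ and multiply its output by $n_0/n$; otherwise return $0$.

(ii) Take $P_i>\pr(\Phi_i)$ with finite sum $P$, and estimate the $\Phi_i$ independently with costs $nP_i/P$. The variances add up to at most $P^2/n$, so the series of outputs converges. Its cost is at most $n$, so almost surely only finitely many probes are made.

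(iii) Let $P>\sup_x\pr(\Phi_x)$. Draw $m$ independent points from $\mu$, estimate $\Phi_x$ at each with cost $n/m$, and average. The variance is at most $P^2/n+\sup|\Phi_x|^2/m$, and $m$ can be taken as large as we like.\qed

\subsection{Proof of Proposition \ref{price}: Subpolynomial price}
For an operator $\mathcal T$ depending on the medium, let $P(\mathcal T)$ be the supremum of $\pr\la f',\mathcal Tf\ra$ over $\|f\|=\|f'\|=1$. Put $P_k:=1+P(T_k)$. We prove that
\begin{equation}\label{Pk}
P_k\lesssim\exp\big(C\sqrt k\log(k+1)\big),
\end{equation}
which implies \eqref{p1}. Steps 1 to 3 collect elementary estimators. Step 4 derives a recursion for $P_k$, and Step 5 deduces \eqref{p2}.

\step{Step 1. Localization.} Let $f,f'$ have unit norm and be supported in $Q,Q'\in\mathcal Q_k$. The term $\Phi_m:=\la f',b(\Gamma_kb)^mf\ra$ is bounded by $\kappa^m$ and vanishes if $2m<t(Q,Q')$. It depends only on the medium within distance $2mr_k$ of $Q$, so it can be computed exactly with $\lesssim((m+1)r_k)^d$ probes. By Lemma \ref{calc}(i),
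\begin{equation}\label{tail}
\sum_{m\ge t/2}\pr(\Phi_m)\lesssim r_k^{d/2}e^{-ct}\qquad\text{for all }t\ge0 .
\end{equation}
Splitting general $f,f'$ along $\mathcal Q_k$ and using Lemma \ref{calc}(ii) and Schur's test, we obtain
\begin{equation}\label{finite}
P_k\lesssim r_k^{d/2}<\infty .
\end{equation}

For a cube $U$ made of cells, let $T_k^U$ be built from $b\one_U$. This corresponds to the medium equal to $a$ in $U$ and to $\mathrm{Id}$ outside. A probe of this medium needs at most one probe of $a$, so no price increases under this replacement.

Let $k\ge1$ and $t_k:=Ck$. For each $Q$ choose such a cube $U_Q$, of side $\lesssim kr_k$, containing the $t_kr_k$-neighbourhood of $Q$. In $\la f',(T_k-T_k^{U_Q})f\ra$ the terms with $2m\le t_k$ cancel. By \eqref{tail} its price is $\lesssim r_k^{d/2}\exp(-c\max\{t_k,t(Q,Q')\})$, and the sum of these bounds over $Q'$, or over $Q$, is $\lesssim1$ if $C$ is large. Moreover $\la f',T_k^{U_Q}f\ra=0$ unless $t(Q,Q')\lesssim k$. Schur's test now gives
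\begin{equation}\label{loc}
P_k\lesssim1+k^d\sup_QP(T_k^{U_Q}).
\end{equation}

\step{Step 2. From scalars to averaged fields.} Let $Q\in\mathcal Q_j$. Since $\psi_j=\chi_{j-1}\star\psi_{j-1}$,
\[
\one_QS_j\mathcal Tv=\sum_{i=1}^d\int_{2Q}\one_Q\,\chi_{j-1}(\cdot-x)e_i\ \la\psi_{j-1}(\cdot-x)e_i,\mathcal Tv\ra\,\dd x .
\]
If $\mathcal Tv$ is bounded in $\LL^2(3Q)$ uniformly in the medium, Lemma \ref{calc} and \eqref{moll} yield
\begin{equation}\label{vec}
\pr(\one_QS_j\mathcal Tv)\lesssim\sup\big\{\pr\la\varphi,\mathcal Tv\ra:\ \varphi\text{ supported in }3Q,\ \|\varphi\|\le1\big\}.
\end{equation}

\step{Step 3. Short Neumann series.} We claim that for $k\ge1$ and $m\ge0$
\begin{equation}\label{neu}
P\big(b(\Gamma_kb)^m\big)\le(Ck)^{m+1}.
\end{equation}
The kernel of $\Gamma$ is $O(|x|^{-d})$, the kernel of $S_k\Gamma S_k$ is $O(r_k^{-d})$ by \eqref{moll}, and $\Gamma_k$ has range $2r_k$. Therefore
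\[
\|\one_{\square_z}\Gamma_k\one_{\square_{z'}}\|\le\omega(z-z'):=C(1+|z-z'|)^{-d}\one_{|z-z'|\le Cr_k},\qquad\Omega:=\sum_z\omega(z)\lesssim k .
\]
For unit $f,f'$, draw a path $z_0,\dots,z_m$ with probability $\|f\|^2_{\LL^2(\square_{z_0})}\prod_{i=1}^m(\omega(z_i-z_{i-1})/\Omega)$. Probe its cells and return
\[
\la f',b\one_{\square_{z_m}}\Gamma_k\cdots\Gamma_k\,b\one_{\square_{z_0}}f\ra
\]
divided by the probability of the path. This is an estimator of cost at most $m+1$. Its second moment is at most
\[
\Omega^m\sum_{z_0,\dots,z_m}\|f'\|_{\LL^2(\square_{z_m})}^2\prod_{i=1}^m\omega(z_i-z_{i-1})=\Omega^{2m}.
\]
Lemma \ref{calc}(i) gives \eqref{neu}.

\step{Step 4. The recursion.} Let $k\ge1$ and $j:=k-\lceil\sqrt k\,\rceil\ge0$. Fix one of the cubes $U_Q$ and replace $b$ by $b\one_{U_Q}$ throughout this step. Let $\mathcal T$ be $T_j$, $T_k$ or a partial sum of the series for $T_k$. Then $S_j\mathcal Tv$ is supported in at most $J:=C(k2^{k-j})^d$ known cubes of $\mathcal Q_j$. By \eqref{vec},
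\begin{equation}\label{vec2}
\pr(S_j\mathcal Tv)\lesssim J\,P(\mathcal T)\|v\| .
\end{equation}
Let $\|f\|=\|f'\|=1$ and $\eta\in(0,\frac12]$. We estimate $\la f',T_kf\ra$ by means of \eqref{id}.

First truncate the series for $T_k$ after $m_0\lesssim\log(1/\eta)$ terms, so that the remainder has norm at most $\eta$. By \eqref{neu} and \eqref{vec2}, at a cost $\lesssim A:=\eta^{-2}J^2(Ck)^{2m_0}$ we obtain independent $q,q'$ with
\[
\Es\|q-S_jT_kf\|^2+\Es\|q'-S_jT_kf'\|^2\lesssim\eta^2 .
\]
Define $E,E',y,y'$ as in Lemma \ref{frd}(iii). Given $q,q'$, the fields $E,E'$ are known. We then compute, independently:
\begin{itemize}
\item an estimator $Z_1$ of $\la E',T_jE\ra$, with cost $P_j^2$ and second moment $\lesssim\|E\|^2\|E'\|^2$;
\item a Bernoulli variable $B$ with mean $\eta^4$;
\item only if $B=1$, estimators $\hat y,\hat y'$ of $y,y'$ with variances $\lesssim\eta^2$ and $\lesssim\eta^2\|E'\|^2$. By \eqref{vec2} these can be had at a cost $\eta^{-2}J^2(P_k^2+P_j^2)$.
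\end{itemize}
By \eqref{id}, the variable
\[
Z:=Z_1-\la q',D_{jk}q\ra+\eta^{-4}B\,\la\hat y',D_{jk}\hat y\ra
\]
has mean $\la f',T_kf\ra$. Given $B=1$, the pairs $(q,\hat y)$ and $(q',\hat y')$ are independent, and $\Es\|\hat y\|^2+\Es\|\hat y'\|^2\lesssim\eta^2$. Thus $\la\hat y',D_{jk}\hat y\ra$ has second moment $\lesssim\eta^4$. Using the independence of $q$ and $q'$ for the other two terms, we get $\Es[Z^2]\lesssim1$. The cost of $Z$ is $\lesssim A+P_j^2+\eta^2J^2(P_j^2+P_k^2)$. Lemma \ref{calc}(i) and \eqref{loc} give
\[
P_k^2\le Ck^{2d}\big(A+P_j^2+\eta^2J^2(P_j^2+P_k^2)\big),
\]
with $C$ independent of $\eta$.

Choose $\eta:=ck^{-d}J^{-1}$ with $c$ small. By \eqref{finite} the term in $P_k$ can be absorbed into the left side. Since $\log(1/\eta)\lesssim\sqrt k$, we find
\[
P_k^2\le Ck^{2d}\Big(P_j^2+\exp\big(C\sqrt k\log(k+1)\big)\Big).
\]
We have $\sqrt j\le\sqrt k-\frac12$, so the index $0$ is reached after at most $2\sqrt k$ iterations. As $P_0\lesssim1$, this proves \eqref{Pk}.

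\step{Step 5. Proof of \eqref{p2}.} Let $\varphi$ be supported in $3Q$ with $\|\varphi\|\le1$. Let $Q'\in\mathcal Q_j$ and $t:=t(Q,Q')$. By Step 1, the quantity $\la\varphi,T_k\one_{Q'}v\ra$ is $\lesssim e^{-ct}\|v\|_{\LL^2(Q')}$ in absolute value. Its price is at most a constant times
\[
\min\{P_k,r_k^{d/2}e^{-ct}\}\|v\|_{\LL^2(Q')}\le P_k\,r_k^{\theta d/2}e^{-c\theta t}\|v\|_{\LL^2(Q')}
\]
for every $\theta\in(0,1)$. Take $\theta$ small, sum over $Q'$ and use \eqref{Pk}. This proves \eqref{p2} for $\la\varphi,T_kv\ra$. The statement for $\one_QS_jT_kv$ follows by duality and \eqref{vec}.\qed

\subsection{Proof of Lemma \ref{pilot}: Pilot approximation}\leavevmode

\step{Step 1. Truncation.} The field $\pi:=Tf$ satisfies $\pi=b(f+\Gamma\pi)$. Hence $\nabla v:=\Gamma\pi$ solves $\nabla\cdot(a\nabla v-bf)=0$, and $v$ is $a$-harmonic outside $\QQ_L$. For $R\ge L$, the Caccioppoli and Poincar\'e inequalities give $\int_{\QQ_{2R}^c}|\nabla v|^2\lesssim\int_{\QQ_{2R}\setminus\QQ_R}|\nabla v|^2$. By hole filling, $\|\Gamma\pi\|_{\LL^2(\QQ_R^c)}\lesssim(L/R)^{\vartheta}$ for some $\vartheta=\vartheta(d,\lambda)>0$.

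Let $R:=\lceil L\eta^{-1/\vartheta}\rceil$, and mark with a tilde the objects built from $\tilde b:=b\one_{\QQ_R}$. From $\pi-\tilde\pi=\tilde b\Gamma(\pi-\tilde\pi)+(b-\tilde b)\Gamma\pi$ we get $\|\pi-\tilde\pi\|\lesssim\eta$. So it suffices to approximate $q^*:=S_j\tilde\pi$. If $r_j\ge R/\eta$, then
\[
\|q^*\|\le\|\psi_j\|\|\tilde\pi\|_{\LL^1}\lesssim(R/r_j)^{d/2}\le\eta,
\]
and we return $0$ at no cost.

\step{Step 2. Iteration.} Let $r_j<R/\eta$. By \eqref{res} with $k=\infty$, we have $q^*=S_j\tilde T_j(f+S_j\Gamma q^*)$. For any $w\in\LL^2$, the field $S_j\tilde T_jw$ is supported in $\lesssim(R/(\eta r_j))^d$ known cubes of $\mathcal Q_j$. Let $\delta:=\lambda\eta/2$. We estimate the field independently on each of these cubes, using \eqref{p2} with $\varepsilon=\frac18$ and a cost $C\delta^{-2}r_j^{1/4}$ per cube. This gives an estimator of $S_j\tilde T_jw$ with variance at most $\delta^2\|w\|^2$.

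Put $q^0:=0$ and let $q^{m+1}$ be this estimator for $w=f+S_j\Gamma q^m$. By Lemma \ref{frd}(ii), the numbers $x_m:=\Es\|\Gamma(q^m-q^*)\|^2$ satisfy
\[
x_{m+1}\le(\kappa^2+2\delta^2)x_m+C\delta^2\le(1-\tfrac\lambda2)x_m+C\eta^2,\qquad x_0\lesssim1 .
\]
After $m\lesssim\log(2/\eta)$ steps we have $x_m\lesssim\eta^2$, and then $\Es\|q^{m+1}-q^*\|^2\lesssim x_m+\eta^2\lesssim\eta^2$. The total cost is $\lesssim\log(2/\eta)\,\eta^{-2-d-d/\vartheta}\,r_j^{1/4}(L/r_j)^d$.\qed

\subsection{Proof of Theorem \ref{sampling}: Sampling a fraction of the medium}
We may assume that $\varepsilon$ is small, and it is enough to achieve a cost $\lesssim n$. In Steps 1 to 3 we prove the statement for $\la f',Tf\ra$, where $f,f'$ have unit norm and are supported in $\QQ_L$. Step 4 passes from $T$ to $G$.

Let $j_0$ be the least integer with $r_{j_0}\ge1+L^d/n$. Put $\gamma:=1/(4C_0)$ and $\eta_j:=2^{-\gamma(j-j_0)}$ for $j\ge j_0$.

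\step{Step 1. One trial field for all scales.} Let $\pi:=Tf$. For each $j\ge j_0$ let $q_j$ be the output of Lemma \ref{pilot} with $\eta=\eta_j$. Since $\eta_j^{-C_0}\le r_j^{1/4}$ and $d\ge2$, the total cost is
\[
\lesssim L^d\sum_{j\ge j_0}r_j^{\frac12-d}\lesssim L^d/r_{j_0}\le n .
\]
Let $\Pi_j$ be the Fourier projection onto $\{\frac12<r_j|\xi|\le1\}$. On this set $\hat\psi_j\ge\cos1>\frac12$, so we can define
\[
p:=\sum_{j\ge j_0}S_j^{-1}\Pi_jq_j .
\]
We have $\Es\|\Pi_i(p-\pi)\|^2\lesssim\eta_i^2$ for $i\ge j_0$, and $p$ has no frequencies above $1/r_{j_0}$. Together with \eqref{moll}, this gives $\Es\|p\|^2\lesssim1$ and
\begin{equation}\label{trial}
\Es\|S_j(p-\pi)\|^2\lesssim\sum_{i\ge j}\eta_i^2+\sum_{j_0\le i<j}4^{i-j}\eta_i^2+4^{j_0-j}\lesssim\eta_j^2\qquad\text{for }j\ge j_0 .
\end{equation}
We construct $p'$ from $f'$ in the same way, independently of $p$.

\step{Step 2. An exact expansion.} Put
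\begin{gather*}
E_j:=f+S_j\Gamma S_jp,\qquad E_j':=f'+S_j\Gamma S_jp',\\
y_j:=S_j(T_{j+1}E_{j+1}-p),\qquad y_j':=S_j(T_jE_j'-p').
\end{gather*}
Note that $S_jD_jS_j=S_j\Gamma S_j-S_{j+1}\Gamma S_{j+1}$. Apply \eqref{id} with $k=j+1$ to the fields $E_{j+1},E'_{j+1},S_jp,S_jp'$. This gives
\[
\la E'_{j+1},T_{j+1}E_{j+1}\ra=\la E_j',T_jE_j\ra-\la p',S_jD_jS_jp\ra+\la y_j',D_jy_j\ra .
\]
As $j\uparrow\infty$ we have $S_j\to0$ and $T_j\to T$ strongly. Summing over $j$, we obtain
\begin{equation}\label{tele}
\la f',Tf\ra=\la E'_{j_0},T_{j_0}E_{j_0}\ra-\la p',S_{j_0}\Gamma S_{j_0}p\ra+\sum_{j\ge j_0}\la y_j',D_jy_j\ra .
\end{equation}
This holds whatever the values of $p$ and $p'$. By \eqref{res} we have $\pi=T_k(f+S_k\Gamma S_k\pi)$, so that $T_kE_k-p=(T_kS_k\Gamma S_k-1)(p-\pi)$. Hence $\|y_j\|\lesssim\|S_j(p-\pi)\|$, and likewise for $y_j'$. By \eqref{trial},
\begin{equation}\label{small}
\Es\big[\|y_j\|^2+\|y_j'\|^2\big]\lesssim\eta_j^2 .
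\end{equation}

\step{Step 3. Sampling the expansion.} We condition on $p,p'$ and estimate the terms of \eqref{tele} independently. The conditional mean of the sum is $\la f',Tf\ra$, so its variance is the expectation of the sum of the conditional variances.

The second term is known. We estimate the first with cost $n$ by \eqref{p1}. Since $p$ and $p'$ are independent, it contributes $\lesssim_\varepsilon r_{j_0}^{2\varepsilon}/n$ to the variance.

As $D_j$ has range $2r_j$,
\[
\la y_j',D_jy_j\ra=\sum_{Q\in\mathcal Q_j}\la\one_{5Q}y_j',D_j\one_Qy_j\ra .
\]
We introduce the known weights
\[
w_Q:=[E_{j+1}]_Q^2+[S_jp]_Q^2+[E_j']_Q^2+[S_jp']_Q^2,\qquad\text{for which}\quad\Es\sum_{Q\in\mathcal Q_j}w_Q\lesssim1 .
\]
The brackets $[\,\cdot\,]_{Q'}$ with $Q'\subset5Q$ are comparable to $[\,\cdot\,]_Q$. By \eqref{p2}, both $\one_Qy_j$ and $\one_{5Q}y_j'$ therefore have norm $\lesssim w_Q^{1/2}$ and price $\lesssim_\varepsilon r_j^\varepsilon w_Q^{1/2}$. In particular, cubes with $w_Q=0$ do not contribute.

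Estimate these two fields independently with variance $\eta_jw_Q$, at a cost $\lesssim_\varepsilon r_j^{2\varepsilon}/\eta_j$. Pairing the results gives an estimator of $\la\one_{5Q}y_j',D_j\one_Qy_j\ra$ with second moment at most
\[
\big(\|\one_Qy_j\|^2+\eta_jw_Q\big)\big(\|\one_{5Q}y_j'\|^2+\eta_jw_Q\big)\lesssim w_Q\big(\|\one_Qy_j\|^2+\|\one_{5Q}y_j'\|^2+\eta_j^2w_Q\big).
\]
By Lemma \ref{calc}(i) we turn it into an estimator with cost $n\eta_j^{1/2}w_Q$ and variance
\[
\lesssim_\varepsilon\frac{r_j^{2\varepsilon}}{n\,\eta_j^{3/2}}\big(\|\one_Qy_j\|^2+\|\one_{5Q}y_j'\|^2+\eta_j^2w_Q\big).
\]
Now sum over $Q$ and $j$, take the expectation over $p,p'$ and use \eqref{small}. The cost is $\lesssim n\sum_j\eta_j^{1/2}\lesssim n$. For $\varepsilon<\gamma/4$ the variance is
\[
\lesssim_\varepsilon\frac1n\sum_{j\ge j_0}r_j^{2\varepsilon}\eta_j^{1/2}\lesssim_\varepsilon\frac{r_{j_0}^{2\varepsilon}}n\lesssim\frac1n\Big(1+\frac{L^d}n\Big)^{2\varepsilon}.
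\]
After renaming $\varepsilon$, this is \eqref{var} for $T$.

\step{Step 4. From $T$ to $G$.} Let $f_1$ be the restriction of $\Gamma h$ to $\QQ_{2L}$, and $f_l$ its restriction to $\QQ_{2^lL}\setminus\QQ_{2^{l-1}L}$ for $l\ge2$. The kernel bound for $\Gamma$ gives $\|f_l\|\lesssim2^{-ld/2}\|h\|$. Define $f_k'$ from $h'$ likewise. By \eqref{GT},
\[
\la h',Gh\ra=\la h',\Gamma h\ra+\sum_{k,l\ge1}\la f_k',Tf_l\ra .
\]
Estimate the term $(k,l)$ with cost $n2^{-k-l}$. Its variance is at most a constant times $2^{(k+l)(1-d+(d+1)\varepsilon)}$ times the bound in \eqref{var}. This is summable for $\varepsilon<\frac13$.\qed

\subsection{Proof of Theorem \ref{hom}: Homogenized coefficient}
By symmetry of $\ahom$ it suffices to estimate $e\cdot\ahom e$ for a unit vector $e$. In this proof constants may also depend on $\alpha$, and those in bounds on $\E$-expectations on $K$.

\step{Step 1. Expansion.} Our Fourier multipliers act on stationary square-integrable fields through the spectral theorem. We give $\Gamma$ the symbol $0$ at $\xi=0$, so that it is the projection onto stationary gradients of mean zero. The finite-range operators act realization by realization, and \eqref{res} remains valid. The corrector equation says that $\pi:=Te=b(e+\nabla\phi_e)$. Hence $e\cdot\ahom e=1-\E[e\cdot Te]$.

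The symbol of $D_j$ is $\hat W_j(\xi)\,\xi\otimes\xi$, where $W_j$ is the fundamental solution of $-\Delta$ minus its convolution with $\chi_j\star\chi_j$. This function is nonnegative and compactly supported, and $\int W_j=Cr_j^2$ by scaling. Put $Y_{jk}:=\nabla\cdot S_jT_ke$ for $k\in\{j,j+1\}$. Since $T_j\to T$ strongly, \eqref{res} gives
\begin{equation}\label{homexp}
\E[e\cdot Te]=\E\la e\one_{\square_0},T_0e\ra+\sum_{j\ge0}\E[\Phi_j],\qquad\Phi_j:=\int W_j(x)\,Y_{jj}(0)\,Y_{j,j+1}(x)\,\dd x .
\end{equation}

By \eqref{moll}, $\|\nabla\psi_j\|\lesssim r_j^{-1-d/2}$. So \eqref{p2} with $v=e$ shows that $|Y_{jk}(x)|\lesssim r_j^{-1}$ and $\pr(Y_{jk}(x))\lesssim_\varepsilon r_j^{\varepsilon-1}$. By \eqref{alg}, the spectral measure of $\pi-\E\pi$ gives mass $\lesssim r^{-\alpha}$ to $\{|\xi|\le1/r\}$. With \eqref{moll} this yields $\E|S_j(\pi-\E\pi)|^2\lesssim r_j^{-\alpha}$. Finally $T_ke=\pi-T_kS_k\Gamma S_k(\pi-\E\pi)$, and $\nabla S_j=\nabla X_{j-1}S_{j-1}$ with $\|\nabla X_{j-1}\|\lesssim r_j^{-1}$. We conclude that
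\[
\E|Y_{jk}(x)|^2\lesssim r_j^{-2}\eta_j^2,\qquad\text{where now }\eta_j:=r_j^{-\alpha/2}.
\]

\step{Step 2. Sampling.} Draw $x$ with density proportional to $W_j$. Estimate $Y_{jj}(0)$ and $Y_{j,j+1}(x)$ independently with variance $\eta_jr_j^{-2}$, and multiply their product by $\int W_j$. As in Step 3 of the previous proof, this estimator of $\Phi_j$ has cost $\lesssim_\varepsilon r_j^{2\varepsilon}/\eta_j$, and its second moment $V_j(a)$ satisfies $\E[V_j]\lesssim\eta_j^2$. In particular $\E[\Phi_j^2]\lesssim\eta_j^2$.

Lemma \ref{calc}(i) turns it into an estimator with cost $\eta_j^{1/2}$ and expected variance $\lesssim_\varepsilon r_j^{2\varepsilon}\eta_j^{1/2}$. Both are summable for $\varepsilon=\alpha/16$. Adding these estimators and one for $\la e\one_{\square_0},T_0e\ra$, we get an algorithm of cost $\lesssim1$ whose output $Z$ has $\E\Es[Z^2]\lesssim1$. By \eqref{homexp}, the function $\Phi(a):=\Es[Z]$ has expectation $1-e\cdot\ahom e$.

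Run this algorithm on $a(\cdot+x_i)$ for $N$ independent uniform points $x_i\in\QQ_\rho$, and average. A shifted cell is covered by $2^d$ cells, so the cost is $\lesssim N$. The mean square error is at most
\[
\frac{\E\Es[Z^2]}N+\E\Big|\fint_{\QQ_\rho}\Phi(a(\cdot+x))\,\dd x-\E[\Phi]\Big|^2 .
\]
The last term vanishes as $\rho\uparrow\infty$ by the mean ergodic theorem.\qed

\appendix
\section{Summary of the algorithm}
The algorithm of Theorem \ref{main} consists of the following steps.
\begin{enumerate}
\item Probe $\QQ_{2L}$. Compute the functions $v_k$ and the fluxes $h_k$ of Lemma \ref{multi}.
\item Allot $L^d(kl)^{-2}$ probes to $M_{kl}=\la h_k,Gh_l\ra$, and reduce it to matrix elements of $T$ by \eqref{GT}.
\item For each such element, run the pilot iterations of Lemma \ref{pilot} on all scales $r_j\ge r_{j_0}$, and merge the results into trial fields $p,p'$.
\item Sample the terms of \eqref{tele}, with an effort proportional to $\eta_j^{1/2}w_Q$ on the cube $Q\in\mathcal Q_j$. This gives $\hat M_{kl}$.
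\item For any charge $h$, compute $u_D$ and use in \eqref{abc} the boundary data
\[
u^{(L)}_{\rm bc}=u_D-\sum_{k,l}\hat M_{kl}\Big(\int h\cdot\nabla v_l\Big)\Big(v_k-\fint_{\QQ_L}v_k\Big).
\]
\end{enumerate}
Steps (3) and (4) call the estimators of Proposition \ref{price}. The absorption in Step 4 of its proof amounts to repeating that construction $O(k)$ times, starting from the estimator behind \eqref{finite}.

\end{document}
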